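# Perfect Morse functions on irreducible 4-manifolds of any signature: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baykur proved that there are irreducible, simply connected 4-manifolds without 1- and 3-handles that have any prescribed signature and spin type and arbitrarily large Euler characteristic. His proof rests on the difficult Baykur–Hamada construction of Lefschetz fibrations over $S^2$ with arbitrary signature. We give a short proof that does not need such fibrations. Its building blocks are the Atiyah–Kodaira bundle, products of surfaces, and the chain relation.

## 1. Introduction

All manifolds are smooth and oriented. A closed 4-manifold is *irreducible* if every splitting of it as a connected sum of two manifolds has a homotopy sphere as a summand. A Morse function is *perfect* if its number of critical points is the sum of the Betti numbers. A handle decomposition with one 0-handle, one 4-handle, and otherwise only 2-handles gives a perfect Morse function.

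**Theorem** (Baykur [2, Theorem 1]). *For every integer $s$ there are closed, simply connected, irreducible, non-spin 4-manifolds of signature $s$ and arbitrarily large Euler characteristic that admit perfect Morse functions. If $16\mid s$, there are also spin 4-manifolds with these properties.*

The case $s=0$ answers Problem 4.91 of Kirby's 1997 list.

**Previous work.** To my knowledge, the proof in [2] is the only one. It is a short deduction from the theorem of Baykur and Hamada [4] that Lefschetz fibrations over $S^2$ realize every signature and spin type. It also uses their signature-zero spin fibrations with either Arf invariant. The difficulty lies in [4], a 59-page paper that builds these fibrations through a long sequence of explicit Dehn twist factorizations ("breeding").

A newer construction of signature-zero fibrations [5] also uses breeding. Much smaller irreducible manifolds of signature zero are now known [3], but their simple connectivity is proved by a fundamental group calculation rather than by cancelling handles. Perfect Morse functions are also known on certain knot-surgered elliptic surfaces [15], whose signatures are nonzero multiples of 8.

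**What is new.** The contribution of this paper is a simpler proof of the full theorem. Positive signature is easy to obtain over a base of large genus $h$, so we work over such a base and cut along *sections* instead of fibers.

The key observation is Lemma 2(b). If a Lefschetz fibration has enough vanishing cycles, then the complement of two parallel sections is a cobordism from $\Sigma_h\times S^1$ to itself with only 2-handles. We stack copies of one such cobordism of positive signature. We then close the two ends with standard genus-$h$ fibrations over the disc. Stacking raises the signature without changing $h$, so it can offset the negative signature of the ends by as much as we need.

The only mapping class group relation we need, apart from conjugation of twists, is the chain relation. No twisted fiber sums of factorizations or Arf invariants occur. Irreducibility follows from the same two theorems as in [2]. Our examples are minimal symplectic, like those of [2], but they are much larger.

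**Borrowed ideas.** Cancelling 1-handles against vanishing cycles, and 3-handles by turning the picture over, is the method of [2]. Summing bundles along square-zero sections to increase the signature over a fixed base appears in [7]. Lemma 1 is a version of Stipsicz's spin criterion [16]. We prove both of our lemmas directly.

## 2. Standard tools

Our Lefschetz fibrations have a closed connected base and a closed connected fiber of genus at least 2. Each fiber contains at most one critical point, and surface bundles are allowed. Over a disc, a Lefschetz fibration with fiber $F$ is $D^2\times F$ with one 2-handle attached along each vanishing cycle [10, §8.2].

Suppose $M$ and $M'$ each contain a copy of a closed connected surface $\Sigma$ with square zero. Frame the two copies, remove their neighborhoods $\Sigma\times D^2$, and glue the boundaries by $(x,z)\mapsto(x,\bar z)$. The result is a *sum along $\Sigma$*. By Novikov additivity, its signature is $\sigma(M)+\sigma(M')$.

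The fiber sum of two Lefschetz fibrations is a special case. When both fibrations come with sections, we match the sections. Then the base genus, the signature, and the square of the section all add. The monodromy group of the sum is generated by those of the summands.

A symplectic 4-manifold is *minimal* if it contains no embedded sphere of square $-1$. In particular, spin symplectic 4-manifolds are minimal. We use the following published results.

* **(A)** A Lefschetz fibration has a symplectic form for which the regular fibers and any given finite set of sections are symplectic [10, Theorem 10.2.18]. A sum of symplectic manifolds along symplectic surfaces is symplectic for any choice of framings, and symplectic surfaces away from the gluing region remain symplectic [9].
* **(B)** A symplectic sum of minimal manifolds along surfaces of positive genus is minimal. A fiber sum of two Lefschetz fibrations over $S^2$ is also minimal if both have critical points and all their vanishing cycles are homotopically nontrivial [17, Theorem 1.1 and Corollary 1.2].
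* **(C)** A closed, simply connected, minimal symplectic 4-manifold is irreducible [11].

We also use the following remark from [9].

* **(D)** A sum of spin manifolds is spin for a suitable choice of framings.

Indeed, each framing induces a spin structure on $\Sigma$. Changing the framing by $u\colon\Sigma\to S^1$ changes this structure by the class of $u$ in $H^1(\Sigma;\mathbb Z/2)$, and every class arises. So we can make the two structures on $\Sigma$ agree. The spin structures on the two copies of $\Sigma\times S^1$ then agree as well.

### The chain fibration

A *chain* on a closed surface $F$ of genus $g$ is a sequence of simple closed curves $c_1,\dots,c_{2g}$ in which consecutive curves meet transversely once and all other pairs are disjoint. Its regular neighborhood $N$ is $F$ minus a disc. Let $t_j$ be the right-handed Dehn twist about $c_j$. The chain relation [8, Proposition 4.12] says that
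$$(t_1\cdots t_{2g})^{4g+2}=t_{\partial N}\quad\text{in }\operatorname{Mod}(N).$$

Let $X_g\to S^2$ be the Lefschetz fibration with monodromy word $(t_1\cdots t_{2g})^{8g+4}$. This word equals $t_{\partial N}^2$, so a point of $F\setminus N$ defines a section of square $-2$.

A hyperelliptic fibration over $S^2$ with $n$ vanishing cycles, all nonseparating, has signature $-n(g+1)/(2g+1)$ by Endo's formula [6]. Hence
$$\sigma(X_g)=-8g(g+1).\tag{1}$$

A *chain disc* of a Lefschetz fibration is a disc $\Delta$ in the base over which the fibration is $\Delta\times F$ with $2g$ Lefschetz handles attached along the curves of a chain. If a section is given, we also require it to be $\Delta\times\{*\}$ there, with $*\notin N$. The fibration $X_g$ has $8g+4$ disjoint chain discs, and they persist in fiber sums.

## 3. Two lemmas

**Lemma 1.** *Let $f\colon M\to B$ be a Lefschetz fibration with only nonseparating vanishing cycles and with a section $S$ of even square. If the monodromy preserves a spin structure on the fiber $F$, then $M$ is spin.*

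*Proof.* Remove from $B$ small open discs about the critical values and about one regular value. What remains, $B^\circ$, retracts to a wedge of circles. Over $B^\circ$, the bundle $TM$ is the sum of the vertical tangent bundle and a trivial bundle. The invariant spin structure extends over each circle, so $f^{-1}(B^\circ)$ is spin.

The Poincaré dual of $w_2(M)$ is therefore carried by the preimages of the removed discs. No vanishing cycle separates, so the mod 2 second homology of each preimage is generated by $[F]$. Thus $w_2(M)$ is dual to $\varepsilon[F]$ for some $\varepsilon\in\mathbb Z/2$. Evaluating on $S$ gives $\varepsilon=w_2(M)[S]=S\cdot S=0$ in $\mathbb Z/2$. ∎

Spin structures on $F$ correspond naturally to functions $q\colon H_1(F;\mathbb Z/2)\to\mathbb Z/2$ satisfying $q(x+y)=q(x)+q(y)+x\cdot y$ [13]. A chain is a basis of $H_1(F;\mathbb Z/2)$, so we can define $q$ by setting $q(c_j)=1$ for all $j$. Each twist $t_j\colon x\mapsto x+(x\cdot c_j)c_j$ preserves this $q$. By Lemma 1, $X_g$ is spin, and so is any untwisted fiber sum of copies of $X_g$.

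**Lemma 2.**

(a) *If a Lefschetz fibration over $S^2$ has a chain disc, then the exterior of a regular fiber consists of one 0-handle and some 2-handles.*

(b) *Let $E\to B$ be a Lefschetz fibration with a section of square zero and two disjoint chain discs. Let $W$ be the exterior of two parallel copies $S_0,S_1$ of the section. Then $W$, as a cobordism between its two boundary components $B\times S^1$, has a handle decomposition with only 2-handles.*

*Proof.* The neighborhood $N$ of a chain is a linear plumbing of $2g$ annuli. Cutting each annulus along a transverse arc away from the plumbing squares leaves a disc. So $N$ is a disc with $2g$ bands, and $c_j$ runs once over the $j$th band and over no other.

Over a chain disc, the bands thicken to 4-dimensional 1-handles. The attaching circle $c_j$ meets the belt sphere of the $j$th 1-handle once and misses the other belt spheres. Therefore:

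> $(\ast)$ The $2g$ Lefschetz handles over a chain disc cancel the $2g$ one-handles that come from the bands of $N$.

(a) The fiber is $N$ with a disc attached. By $(\ast)$, the part of the fibration over the chain disc consists of a 0-handle and a 2-handle. Each remaining critical point adds a 2-handle.

(b) Let $\Delta_0,\Delta_1$ be the chain discs. Choose a thin tubular neighborhood $B\times D$ of the section on which the fibration is the projection, agreeing with the given product structures over $\Delta_0$ and $\Delta_1$. Then
$$W=E\setminus\bigl(B\times\operatorname{int}(D_0\sqcup D_1)\bigr)$$
for two disjoint discs $D_0,D_1\subset\operatorname{int}D$. So $W$ is a Lefschetz fibration over $B$ with bounded fiber $P=F\setminus\operatorname{int}(D_0\sqcup D_1)$.

Write $W_R$ for the part of $W$ over $R\subset B$. Attach an external collar $K_i$ to each boundary component $B\times\partial D_i$, and put $\widehat W=K_0\cup W\cup K_1\cong W$. We round corners throughout.

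*Step 1: the two ends.* The complement of $N$ in $P$ is a pair of pants. Hence, for either $i$, the surface $P$ is obtained from a collar of $\partial D_i$ by attaching the $2g$ bands of $N$.

It follows that $K_i\cup W_{\Delta_i}$ is obtained from $K_i$ by attaching the corresponding $2g$ one-handles and then the $2g$ Lefschetz handles. By $(\ast)$ these cancel. So $K_i\cup W_{\Delta_i}$ is itself a collar of a boundary component of $\widehat W$.

Deleting this collar for $i=1$ does not change the diffeomorphism type. Thus
$$W\cong K_0\cup W_R,\qquad\text{where } R=B\setminus\operatorname{int}\Delta_1 .$$
It remains to build $K_0\cup W_R$ from the collar $K_0\cup W_{\Delta_0}$ using only 2-handles.

*Step 2: the middle.* Enlarge $\Delta_0$ to a disc in $R$ that contains all the critical values in $R$. This adds one 2-handle for each new critical value.

The surface $R$ is obtained from the enlarged disc by attaching $2h$ bands, where $h$ is the genus of $B$. Over such a band $\beta$ the fibration is a product $\beta\times P$. This product is attached along
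$$(\text{ends of }\beta)\times P\ \cup\ \beta\times\partial D_0 .$$
Relative to its ends, $\beta$ is a single 1-handle. Relative to $\partial D_0$, the surface $P$ consists of $2g$ one-handles. A product of two 1-handles is a 2-handle. So attaching $\beta\times P$ amounts to attaching $2g$ two-handles. ∎

## 4. Two building blocks

### A spin block of positive signature

We first recall the Atiyah–Kodaira bundle [1, 12, 14]. Let $\tau$ be a free orientation-preserving involution of the genus-3 surface $\Sigma_3$. Let $\pi\colon B_0\to\Sigma_3$ be the 64-fold cover associated with $\pi_1(\Sigma_3)\to H_1(\Sigma_3;\mathbb Z/2)$.

The graphs of $\pi$ and $\tau\pi$ in $B_0\times\Sigma_3$ are disjoint, and each has square $64\,\chi(\Sigma_3)=-256$. The two maps have the same degree and both vanish on mod 2 first homology. By the Künneth formula, their graphs are homologous mod 2. So there is a double cover $A_0\to B_0\times\Sigma_3$ branched along their union $\Gamma$.

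The composite $A_0\to B_0$ is a surface bundle. Its fiber $F$ is a double cover of $\Sigma_3$ branched at two points, so $F$ has genus 6. The preimage of either graph is a section of square $-128$. The signature formula for double branched covers [12] gives
$$\sigma(A_0)=2\sigma(B_0\times\Sigma_3)-\tfrac12\,\Gamma\cdot\Gamma=256 .$$

Choose a connected cover of $B_0$, of finite degree $d\ge2$, over which the monodromy acts trivially on the finite group $H_1(F;\mathbb Z/2)$. Let $A$ be the pullback of $A_0$ to this cover.

Define $E$ to be the fiber sum of the following genus-6 fibrations with sections. We use the same identification of the fiber for all copies of $X_6$.

| Fibration | Section | Square of section | Signature | Copies |
|---|---|---|---|---|
| $A$ | pulled back from $A_0$ | $-128d$ | $256d$ | $5$ |
| $X_6$ | as in §2 | $-2$ | $-336$ | $5$ |
| $F\times F\to F$ | graph of an orientation-reversing diffeomorphism | $-\chi(F)=10$ | $0$ | $64d+1$ |
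| $T^2\times F\to T^2$ | constant | $0$ | $0$ | $\ell$ |

The section of $E$ has square $-640d-10+10(64d+1)=0$. The signature of $E$ is
$$p:=5(256d-336)>0 .$$
Each copy of $T^2\times F$ raises the base genus by one and leaves $p$ unchanged. We choose $\ell\ge 0$ so that the base genus $h$ of $E$ satisfies
$$h\equiv1\pmod p.\tag{2}$$
Note that $h\ge2$, since the base of $A$ already has genus at least 2.

The monodromy of $X_6$ preserves the form $q$ of §3, and the other summands act trivially on $H_1(F;\mathbb Z/2)$. So $E$ is spin by Lemma 1. It inherits two disjoint chain discs from $X_6$, so Lemma 2(b) applies to it. The fibration $E$ and the numbers $p,h$ are now fixed.

### A block of odd signature

The monodromy word of $X_h$ contains $(t_1t_2)^6$ as a subsequence. Move these twelve letters to the front, using $t_at_b=t_b\,t_{t_b^{-1}(a)}$. The chain relation in genus one gives $(t_1t_2)^6=t_\gamma$, where $\gamma$ bounds a one-holed torus. Replace the twelve letters by $t_\gamma$. The new word defines a genus-$h$ Lefschetz fibration $O\to S^2$ whose vanishing cycles are all homotopically nontrivial.

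The number of critical points of $O$ is $2h(8h+4)-11$, which is odd. Since $\chi(O)$ is this number plus $4-4h$, and $\sigma\equiv\chi \pmod 2$, the signature $\sigma(O)$ is odd.

The singular fiber corresponding to $\gamma$ has two components meeting once. One of them is an embedded torus of square $-1$.

## 5. Proof of the theorem

For integers $a\ge1$, $m\ge3$ and $k\ge0$, let $Y\to S^2$ be the untwisted fiber sum of $m-1$ copies of $X_h$ and $k$ copies of $O$. Arrange the manifolds
$$Y,\ \underbrace{E,\ \dots,\ E}_{a},\ X_h$$
in a row, and sum each with the next. We use a regular fiber in $Y$ and in $X_h$. In each copy of $E$ we use $S_0$ on the left and $S_1$ on the right. All these surfaces have genus $h$ and square zero. The result is
$$Z=(Y\setminus\nu\Sigma_h)\ \cup\ \underbrace{W\cup\dots\cup W}_{a}\ \cup\ (X_h\setminus\nu\Sigma_h),$$
where $\nu\Sigma_h$ is an open neighborhood of a regular fiber and $W$ is the cobordism of Lemma 2(b).

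**Spin type.** If $k=0$, all the summands are spin, and by (D) we choose the framings so that $Z$ is spin. If $k>0$, we use any framings. Then $Z$ contains a torus of square $-1$, so it is not spin.

**Handles.** By Lemma 2(a), the first piece consists of a 0-handle and 2-handles. By Lemma 2(b), each copy of $W$ adds only 2-handles. By Lemma 2(a) turned upside down, the last piece adds 2-handles and a 4-handle. This holds for any gluing maps. Hence $Z$ is simply connected and has a perfect Morse function.

**Irreducibility.** By (A), $Z$ is an iterated symplectic sum. The summands $E$ and $X_h$ are minimal because they are spin, and $Y$ is minimal by the second part of (B). So $Z$ is minimal by the first part of (B), and irreducible by (C).

**Signature.** By (1) and additivity,
$$\sigma(Z)=ap-8h(h+1)\,m+k\,\sigma(O).$$

Let $s$ be the prescribed signature. In the spin case, where $16\mid s$, take $k=0$. In the non-spin case, take $k\in\{1,\dots,16\}$ with $k\,\sigma(O)\equiv s\pmod{16}$. This is possible because $\sigma(O)$ is odd. In both cases, $k\,\sigma(O)-s=16n$ for some integer $n$.

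By (2), we have $8h(h+1)\equiv16\pmod p$. So for every sufficiently large $m\equiv n\pmod p$, the number
$$a=\frac{8h(h+1)\,m-16n}{p}$$
is a positive integer. With this choice, $\sigma(Z)=k\,\sigma(O)-16n=s$.

**Euler characteristic.** Since $h\geq 1$, Step 2 of Lemma 2 shows that each copy of $W$ contributes at least one 2-handle. So $\chi(Z)\ge a+2$, which tends to infinity with $m$. ∎
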